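\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Af}{\textup{($\mathcal{A}_f$)}}
\newcommand{\As}{\textup{($\mathcal{A}_s$)}}
\newcommand{\Ac}{\textup{($\mathcal{A}_c$)}}

\begin{document}

\title[Path-dependent Temple systems]{Path-dependent systems of conservation laws\\ of Temple class}
\author{Claude}
\date{Autonomous unpublished manuscript}

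\begin{abstract}
We consider $n\times n$ systems $\partial_tu+\partial_xf(u)\dot z=0$ in one space dimension, driven by a path $z(t)$ that is merely continuous. The pathwise theory of Lions, Perthame and Souganidis covers the scalar case, and we extend it to systems of Temple class. For every such system and data of small oscillation there is a unique pathwise solution, and its primitive is a Lipschitz function of the path in the uniform norm. In particular, the entropy solutions driven by piecewise linear approximations of $z$ converge. No smallness is needed under a convexity condition, which holds for multicomponent Langmuir chromatography and for the Leroux system. Under this condition the solution depends on the path only through its endpoint and its alternating running extrema. It is also spatially Lipschitz continuous whenever $z(t)$ lies strictly between its running minimum and maximum.
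\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the Cauchy problem for $n\times n$ systems
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu+\partial_xf(u)\dot z=0&\text{on }(0,T)\times\R,\\
u(0,x)=u_0(x)&\text{for }x\in\R,
\end{cases}
\end{equation}
where $u$ takes values in $\R^n$, and the path $z:[0,T]\to\R$ is continuous but need not have finite variation. If $z$ is a Brownian motion, \eqref{eq:system} stands for the Stratonovich equation $du+\partial_xf(u)\circ dz=0$. We assume throughout that the system is of Temple class \cite{Temple}: it has a full set of Riemann invariants $w_1,\dots,w_n$ whose level sets are hyperplanes. The model to keep in mind is chromatography with the Langmuir isotherm \cite{RAA},
\begin{equation}\label{eq:langmuir}
\partial_t\Big(c_j+\frac{k_jc_j}{1+c_1+\dots+c_n}\Big)+\dot z\,\partial_xc_j=0,\qquad j=1,\dots,n,
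\end{equation}
with $0<k_1<\dots<k_n$. Here the $c_j\ge0$ are concentrations and $\dot z$ is the velocity of the carrier fluid. A rough $z$ describes a flow that fluctuates and reverses.

For piecewise linear $z$, one solves \eqref{eq:system} by alternating between the entropy solution operators for the fluxes $f$ and $-f$. Since shocks dissipate entropy, these operators do not invert each other. The basic problem is to decide whether the entropy solutions converge when piecewise linear paths $z^k$ converge uniformly to $z$, and to characterize the limit. For scalar equations it was solved by Lions, Perthame and Souganidis \cite{LPS1}; see \cite{LPS2,GS} for extensions and \cite{LS,Soug} for the parallel theory of Hamilton--Jacobi equations. These theories rest on the $L^1$ contraction or on the maximum principle.

For coupled nonlinear systems the problem has, as far as we know, remained open, even for \eqref{eq:langmuir} with $n=2$. The deterministic theory does not settle it. That theory is well developed for Temple systems \cite{Serre87,Heibig,JPP,BG,Bianchini}; see also the recent papers \cite{BMV,HJ}. Its stability estimates, however, are not contractions. A constant $L>1$ becomes $L^N$ after $N$ changes of direction, and $N\to\infty$ along the approximations of a rough path.

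We solve the problem for every Temple system when the data have small oscillation, and for large data under a convexity condition satisfied by \eqref{eq:langmuir}. If $u=\partial_xU$ and $v=\partial_xV$ are solutions driven by $z$ and $\zeta$, we prove that
\begin{equation}\label{eq:stab}
\norm{U(t)-V(t)}_\infty\le C\Big(\norm{U(0)-V(0)}_\infty+\max_{0\le s\le t}\abs{z(s)-\zeta(s)}\Big),
\end{equation}
with a constant that depends only on the system.

Our starting point is an idea of Hoel, Karlsen, Risebro and Storr{\o}sten \cite{HKRS} for scalar laws with convex flux. A solution of the autonomous equation that is smooth on a window of times is reversible there. Composed with any path that stays in the window, it solves \eqref{eq:system}, however much the path oscillates. By iterating Ole{\u\i}nik-type estimates from both sides, they showed that the range already swept by $z$ is such a window. Hence $z$ can be replaced by its ``oscillating running min/max''. A related reduction for convex Hamilton--Jacobi equations was found independently by Gassiat, Gess, Lions and Souganidis \cite{GGLS}.

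For a system, the Ole{\u\i}nik estimate for one family is influenced by the other families, and a direct iteration loses a constant at each reversal. We therefore arrange the argument in the opposite order. We lift the solution to the curve
\[
x\mapsto X(t,x)=(U(t,x),x,z(t))\in\R^{n+2}.
\]
Each characteristic family carries a one-parameter family of hyperplanes in $\R^{n+2}$, and the smooth parts of their envelopes play the role of the reversible solutions. They do not move when $z$ oscillates. We use them as test functions in a doubling of variables, in the manner of Lions and Souganidis \cite{LS}. The new point is that the $n$ families are treated together: the bounds supplied by the other families keep each test function inside its window of smoothness. This proves \eqref{eq:stab}.

Under the convexity condition, the same argument shows that the solution is monotone with respect to the path. Monotonicity gives cancellation of oscillations, by an argument from \cite{GGLS}. Cancellation produces closed loops, along which no entropy can be dissipated, and so it gives reversibility. The two-sided Ole{\u\i}nik estimate comes last. In this way the reduction and the regularization of \cite{HKRS} carry over to systems such as \eqref{eq:langmuir}, with the same running extrema as in the scalar case.

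We do not treat systems outside the Temple class, nor large data without the convexity condition. Section~\ref{sec:main} contains the definitions and the statements, and Section~\ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

The Temple structure is used in the following form.

\begin{itemize}
\item[\Af] A $C^2$ diffeomorphism $w=(w_1,\dots,w_n)$ maps $\Omega\subset\R^n$ onto a product $I_1\times\dots\times I_n$ of nondegenerate compact intervals, and $f\in C^2(\Omega;\R^n)$. For each $i$ there are a compact interval $J_i$ containing $I_i$ in its interior, a $C^2$ curve $N_i=(l_i,p_i,q_i):J_i\to\R^n\times\R\times\R$, and continuous functions $\theta_i>0$ and $\mu_i$ on $J_i\times\Omega$, such that
\begin{equation}\label{eq:temple}
\begin{split}
\eta_i(a,u):=l_i(a)\cdot u+p_i(a)&=\theta_i(a,u)\,(w_i(u)-a),\\
l_i(a)\cdot f(u)-q_i(a)&=\mu_i(a,u)\,\eta_i(a,u).
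\end{split}
\end{equation}
\end{itemize}

Differentiating in $u$ at a point where $w_i(u)=a$, we see that $l_i(a)=\theta_i\nabla w_i(u)$ is a left eigenvector of $Df(u)$, with eigenvalue $\mu_i$. Conversely, a smooth Temple system satisfies \Af\ on every small box in Riemann coordinates, because $l_i(a)\cdot f$ is constant on the hyperplane $\{w_i=a\}$; see \cite[Chapter~13]{SerreBook}. Neither strict hyperbolicity nor genuine nonlinearity is assumed. The letter $C$ denotes constants that depend only on the system.

We record three consequences of \Af. First, $\Omega$ is the convex polytope
\begin{equation}\label{eq:polytope}
\{u\in\R^n:\ \eta_i(\min I_i,u)\ge0\ge\eta_i(\max I_i,u)\text{ for all }i\}.
\end{equation}
Indeed, $\Omega$ is a compact subset of this polytope, it has interior points, and its boundary lies in the boundary of the polytope. Second, the vectors $l_1(a_1),\dots,l_n(a_n)$ are linearly independent when $a_j\in I_j$. Third, the vector $e=w^{-1}((\min I_j)_j)-w^{-1}((\max I_j)_j)$ satisfies $l_j(a)\cdot e<0$ for all $j$ and $a\in I_j$. We take the $J_j$ so close to the $I_j$ that the last two properties hold on the $J_j$ as well. The intermediate value theorem then gives, for $D\in\R^n$ and $\delta\ge0$,
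\begin{equation}\label{eq:extract}
\min_{a\in J_j}\big(\pm l_j(a)\cdot D\big)\le\delta\ \text{ for all $j$ and both signs}\quad\Longrightarrow\quad\abs{D}\le C\delta .
\end{equation}

Let $z$ be Lipschitz continuous. An \emph{entropy solution} is a weak solution $u:(0,T)\times\R\to\Omega$ of \eqref{eq:system} such that, for all $i$ and $a\in J_i$,
\begin{equation}\label{eq:entropy}
\partial_t\abs{\eta_i(a,u)}+\dot z\,\partial_x\big(\mu_i(a,u)\abs{\eta_i(a,u)}\big)\le0\quad\text{in }\mathscr D'((0,T)\times\R).
\end{equation}
These are the usual analogues of the Kru\v{z}kov entropies \cite{SerreBook,JPP}. Given a primitive $U_0$ of $u_0$, there is a Lipschitz function $U$ with $\partial_xU=u$, $\partial_tU=-\dot zf(u)$ and $U(0)=U_0$. We call it the \emph{potential} of $u$.

We next formulate a notion of solution in which $\dot z$ does not appear. An \emph{admissible profile} is a Lipschitz function $\R\to\R^n$ whose derivative lies in $\Omega$ almost everywhere. If each $U(t,\cdot)$ is an admissible profile, the \emph{graph} $X(t,x)=(U(t,x),x,z(t))$ satisfies
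\begin{equation}\label{eq:chord}
X(t,x)-X(t,y)=(x-y)(\bar u,1,0)\quad\text{for some }\bar u\in\Omega,
\end{equation}
by convexity of $\Omega$. Note that $N_i(a)\cdot(\bar u,1,0)=\eta_i(a,\bar u)$ vanishes for $a=w_i(\bar u)$.

A \emph{test function} is a function on $\R^{n+2}$ of the form
\begin{equation}\label{eq:test}
\Phi(Z)=\min_{a\in J_i}\big\{\sigma N_i(a)\cdot Z+h(a)\big\},\qquad 1\le i\le n,\quad\sigma=\pm1,\quad h\in C(J_i).
\end{equation}
If $\Phi$ is a test function, so are $\Phi(\cdot-Z_0)$ and $\Phi(Z_0-\cdot)$. A point $Z$ is \emph{regular} for $\Phi$ if the minimizer $a$ is unique at every point near $Z$. The regular points form an open set, on which $\Phi$ is differentiable with gradient $\sigma N_i(a)$. For $n=1$ one has $N_1(a)=(1,-a,f(a))$, and the regular part of $\{\Phi=0\}$ is the graph of a classical solution of the autonomous equation for $U$. For systems, the use of such envelopes to describe smooth solutions is a form of the generalized hodograph method \cite{Tsarev}.

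Choosing $a$ to be a suitable endpoint of $J_i$ shows that
\begin{equation}\label{eq:coercive}
\Phi\big(Z+\xi(u,1,0)\big)\le\max h+C\abs{Z}-\abs{\xi}/C,\qquad u\in\Omega,\ \xi\in\R .
\end{equation}
By \eqref{eq:chord}, the function $x\mapsto\Phi(X(t,x))$ therefore attains its maximum.

\begin{definition}[Pathwise solution]\label{def:pathwise}
Let $z\in C([0,T])$. Let $U:[0,T]\times\R\to\R^n$ be uniformly continuous, with $U(t,\cdot)$ an admissible profile for every $t$. We call $U$ a \emph{pathwise solution} with path $z$ if, for every test function $\Phi$, the function
\[
m_\Phi(t)=\max_{x\in\R}\Phi(X(t,x))
\]
is nonincreasing on each interval $[t_1,t_2]$ with the following property: whenever $t\in[t_1,t_2]$ and $x$ is a maximizer, $X(t,x)$ is regular for $\Phi$.
\end{definition}

Pathwise solutions can be restricted to subintervals, concatenated and rescaled in time. The definition is invariant under translations of $U$, $x$ and $z$, and under the reflection
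\begin{equation}\label{eq:reflection}
(U(t,x),z(t))\mapsto(-U(t,-x),-z(t)),
\end{equation}
which replaces $X(t,x)$ by $-X(t,-x)$. An admissible profile that is held fixed, together with a constant path, is a pathwise solution. We call it a \emph{frozen} solution.

We work under one of two further hypotheses. The first is smallness of the oscillation.

\begin{itemize}
\item[\As] The system is obtained from a system satisfying \Af\ by restricting to $I_i=[a_i^0-\varepsilon,a_i^0+\varepsilon]$ and $J_i=[a_i^0-2\varepsilon,a_i^0+2\varepsilon]$. Here $a^0$ is an interior point of the original box and $0<\varepsilon\le\varepsilon_0$.
\end{itemize}

The number $\varepsilon_0>0$ is fixed in Lemma~\ref{lem:small}, and depends only on the original system and on $a^0$. The second hypothesis is convexity. Define the test functions $F_j$ and the closed cone $\K$ by
\[
F_j(Z)=\min_{a\in J_j}N_j(a)\cdot Z,\qquad\K=\{Z\in\R^{n+2}:F_j(Z)\le0\text{ for all }j\}.
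\]

\begin{itemize}
\item[\Ac] There is $\kappa>0$ with the following property. Let $Z\in\K$ and $Z_{n+2}>0$. Suppose that, for some $i$, some $a_1,a_2\in J_i$ and some continuous function $R$,
\[
N_i(a)\cdot Z=(a-a_1)(a-a_2)R(a),\qquad a\in J_i .
\]
Then $R\ge\kappa Z_{n+2}$ on $J_i$.
\end{itemize}

For $n=1$ this says that $f$ is uniformly convex. For systems it holds, with no smallness, in the classical examples.

\begin{proposition}\label{prop:examples}
For every $n$, each compact subset of $\{c_1,\dots,c_n>0\}$ lies in a domain on which the chromatography system \eqref{eq:langmuir} satisfies \Af\ and \Ac. The Leroux system
\[
f(u)=(u_1^2+u_2,\,u_1u_2),\qquad u=(w_1+w_2,-w_1w_2),
\]
satisfies both conditions on every box $I_1\times I_2$ with $\max I_1<\min I_2$.
\end{proposition}

Our first theorem gives well-posedness for arbitrary continuous paths.

\begin{theorem}\label{thm:wp}
Assume \Af, together with \As\ or \Ac. For every $z\in C([0,T])$ and every admissible profile $U_0$ there is exactly one pathwise solution $U$ with $U(0)=U_0$. Moreover, with $u=\partial_xU$, the following hold.
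\begin{itemize}
\item[(i)] Any two pathwise solutions $U,V$ with paths $z,\zeta$ satisfy \eqref{eq:stab}.
\item[(ii)] If $z$ is Lipschitz, the potential of any entropy solution is a pathwise solution. If $z$ is piecewise linear and $u_0\in BV$, then $u$ is an entropy solution.
\item[(iii)] If $z^k\to z$ uniformly and $U_0^k\to U_0$ locally uniformly, then $U^k\to U$ locally uniformly.
\item[(iv)] If $u_0\in BV$, then $\TV w_i(u(t))\le\TV w_i(u_0)$ for all $i$ and $t$. If $v=\partial_xV$ is a second solution, with path $\zeta$ and $v_0\in BV$, then
\[
\norm{u(t)-v(t)}_{L^2(\R)}^2\le C\big(\TV u_0+\TV v_0\big)\big(\norm{U_0-V_0}_\infty+\norm{z-\zeta}_\infty\big).
\]
\end{itemize}
\end{theorem}

\begin{remark}
For $n=1$ and integrable $BV$ data, $u$ is the solution of \cite{LPS1}, since both are limits of the same entropy solutions. Under \As, the proof applies without change to $\partial_tu+\sum_k\partial_xf_k(u)\dot z_k=0$ with several paths, provided the fluxes satisfy \Af\ with the same $w$, $l_i$ and $p_i$. One adds to $X$ and to $N_i$ one coordinate for each additional path.
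\end{remark}

We turn to the way in which the solution depends on the path. For $r\in\R$, let $S(r)$ be the map that sends $U_0$ to the final value of the solution whose path runs linearly from $0$ to $r$. Thus $S(r)$ solves the autonomous system for a time $\abs r$, with flux $f$ if $r>0$ and with flux $-f$ if $r<0$. Put
\[
\rho^+(t)=\max_{0\le s\le t}z(s),\qquad\rho^-(t)=\min_{0\le s\le t}z(s).
\]

\begin{definition}[Alternating extrema]\label{def:times}
Given $\tau\in[0,T]$, set $\tau_0=\tau$ and
\begin{align*}
\tau_1&=\min\{t:\ \rho^+(t)=\rho^+(\tau),\ \rho^-(t)=\rho^-(\tau)\},\\
\tau_{k+1}&=\min\{t:\ \abs{z(t)-z(\tau_k)}=\rho^+(\tau_k)-\rho^-(\tau_k)\},\qquad k\ge1 .
\end{align*}
Let $\Delta_k=z(\tau_k)-z(\tau_{k+1})$ for $k\ge0$.
\end{definition}

By induction, for $k\ge1$ the numbers $z(\tau_k)$ and $z(\tau_{k+1})$ are the two extreme values of $z$ on $[0,\tau_k]$, and $\tau_{k+1}\le\tau_k$. The $\tau_k$ are the nodes of the oscillating running min/max of \cite{HKRS}, without truncation. They converge, so $\Delta_k\to0$ by continuity of $z$.

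\begin{theorem}\label{thm:reduction}
Assume \Af\ and \Ac. For every continuous path, every admissible profile $U_0$ and every $k\ge1$,
\[
\norm{U(\tau)-S(\Delta_0)S(\Delta_1)\cdots S(\Delta_{k-1})U_0}_\infty\le C\abs{\Delta_k}.
\]
In particular, $U(\tau)$ depends on $z$ only through the sequence $(\Delta_k)_{k\ge0}$.
\end{theorem}

The running extrema also govern the spatial regularity.

\begin{theorem}\label{thm:oleinik}
Assume \Af\ and \Ac. For every continuous path and every pathwise solution, $u=\partial_xU$ satisfies
\[
-\frac{C}{\rho^+(t)-z(t)}\le\frac{w_i(u(t,y))-w_i(u(t,x))}{y-x}\le\frac{C}{z(t)-\rho^-(t)}
\]
for all $i$, all $t\in[0,T]$ and almost all $x<y$. Here $C/0=\infty$.
\end{theorem}

\begin{remark}
For $n=1$ such estimates are due to \cite{HKRS} and, for the quadratic flux, to Gassiat and Gess \cite{GG}; see also \cite{LS20}. For $z(t)=t$, the upper bound is an Ole{\u\i}nik estimate of the kind proved in \cite{BG}. We derive it directly from \Ac\ in Lemma~\ref{lem:onesided}.
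\end{remark}

\begin{corollary}\label{cor:brownian}
Assume the hypotheses of Theorem~\ref{thm:wp}, and let $z$ be a Brownian motion. Let $U^h$ be the solution driven by its piecewise linear interpolation with mesh $h$. Almost surely, and uniformly in $U_0$,
\[
\norm{U^h-U}_\infty=O\big(\sqrt{h\log(1/h)}\big)\quad\text{as }h\to0 .
\]
Under \Ac, almost surely, all solutions $u(t,\cdot)$ are Lipschitz continuous for $t$ outside one closed set of Hausdorff dimension $1/2$.
\end{corollary}

\begin{corollary}\label{cor:compact}
Assume \Af\ and \Ac. Let $z$ be continuous, and let $t$ satisfy $\rho^+(t)>\rho^-(t)$. In the setting of Theorem~\ref{thm:wp}\,\textup{(iii)}, $u^k(t)\to u(t)$ in $L^1_{\rm loc}(\R)$. If $u_0$ has period $\ell$ and mean $\bar u$, then
\[
\norm{u(t)-\bar u}_\infty\le\frac{C\ell}{\rho^+(t)-\rho^-(t)} .
\]
\end{corollary}

\section{Proofs of main results}\label{sec:proofs}

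Assumption \Af\ is in force throughout. When $U$ and $V$ are pathwise solutions, their paths are denoted by $z$ and $\zeta$, and their graphs by $X$ and $Y$.

\subsection{Regular paths}

We first check that Definition~\ref{def:pathwise} is consistent with the entropy condition.

\begin{lemma}\label{lem:consistent}
If $z$ is Lipschitz, the potential $U$ of an entropy solution is a pathwise solution.
\end{lemma}

\begin{proof}
Fix $i$, $a\in J_i$ and $\sigma=\pm1$. Put $\Psi=\sigma N_i(a)\cdot X$ and $b=\dot z\mu_i(a,u)$. Choose $\Lambda>0$, independent of $a$, with $\abs b\le\Lambda$. By \eqref{eq:temple} and \eqref{eq:entropy}, the Lipschitz function $\Psi$ satisfies
\begin{equation}\label{eq:psi}
\partial_t\Psi+b\,\partial_x\Psi=0\ \text{ a.e.},\qquad\partial_t\abs{\partial_x\Psi}+\partial_x\big(b\abs{\partial_x\Psi}\big)\le0 .
\end{equation}
We claim that, for $s<t$,
\begin{equation}\label{eq:maxprinciple}
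\Psi(t,x)\le\max_{\abs{y-x}\le\Lambda(t-s)}\Psi(s,y).
\end{equation}
Let $k$ exceed the right-hand side, and put $G(r)=(r-k)_+^3$. Test the inequality in \eqref{eq:psi} with $\varphi G'(\Psi)$, where $0\le\varphi\in C_c^\infty$. The terms containing $G''$ cancel, by the equation in \eqref{eq:psi}. Hence $p=\abs{\partial_xG(\Psi)}$ satisfies $\partial_tp+\partial_x(bp)\le0$. As $\abs b\le\Lambda$, the integral of $p(t',\cdot)$ over $\{\abs{y-x}<\Lambda(t-t')\}$ is essentially nonincreasing in $t'\in(s,t)$. It vanishes for $t'$ near $s$, by continuity of $\Psi$. So $\partial_xG(\Psi)=0$ a.e.\ in this triangle, and then $\partial_tG(\Psi)=0$ there too. Thus $G(\Psi)$ vanishes in the triangle, which proves \eqref{eq:maxprinciple}.

Now let $\Phi$ and $[t_1,t_2]$ be as in Definition~\ref{def:pathwise}. Let $t\in(t_1,t_2]$, and let $x$ be a maximizer at time $t$. At $X(t,x)$ the function $\Phi$ is differentiable, with gradient $\sigma N_i(a)$ for some $a$. For small $r>0$, \eqref{eq:maxprinciple} provides $y$ with $\abs{y-x}\le\Lambda r$ and
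\[
\sigma N_i(a)\cdot\big(X(t-r,y)-X(t,x)\big)\ge0 .
\]
Since $X$ is Lipschitz, $m_\Phi(t-r)\ge\Phi(X(t-r,y))\ge m_\Phi(t)-o(r)$. A continuous function with this property at every point of $(t_1,t_2]$ is nonincreasing on $[t_1,t_2]$.
\end{proof}

The next lemma is classical; see \cite{Serre87}. We include the short proof.

\begin{lemma}\label{lem:LF}
Let $z$ be piecewise linear and $u_0\in BV(\R;\Omega)$. There is an entropy solution $u\in C([0,T];L^1_{\rm loc})$ with $\TV w_i(u(t))\le\TV w_i(u_0)$ for all $i$ and $t$. If $u_0$ is constant near $-\infty$ and near $+\infty$, then $u$ takes the same two values outside a bounded set.
\end{lemma}

\begin{proof}
It suffices to treat one linear piece of $z$. Starting from point values of $u_0$, apply the Lax--Friedrichs scheme on a staggered grid. From two neighbouring values $u_-,u_+\in\Omega$ it produces
\[
\tilde u=\tfrac12(u_-+u_+)-\tfrac\lambda2\big(f(u_+)-f(u_-)\big),\qquad\lambda=\dot z\,\Delta t/\Delta x .
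\]
We fix the ratio $\Delta t/\Delta x$ so that $\abs{\lambda\mu_i}\le1$ for all $i$. By \eqref{eq:temple},
\begin{equation}\label{eq:LF}
\eta_i(a,\tilde u)=\tfrac12\big(1+\lambda\mu_i(a,u_-)\big)\eta_i(a,u_-)+\tfrac12\big(1-\lambda\mu_i(a,u_+)\big)\eta_i(a,u_+),
\end{equation}
and both coefficients are nonnegative. Hence $\tilde u\in\Omega$, by \eqref{eq:polytope}, and $w_i(\tilde u)$ lies between $w_i(u_-)$ and $w_i(u_+)$. So the variation of $w_i$ does not increase. Taking absolute values in \eqref{eq:LF} gives the discrete form of \eqref{eq:entropy}. Helly's theorem and the Lax--Wendroff theorem now yield the solution. The last assertion follows from the finite speed of propagation of the scheme.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $U^k$ be pathwise solutions with paths $z^k$. Suppose that $z^k\to z$ uniformly, that $U^k\to U$ locally uniformly, and that $U$ is uniformly continuous. Then $U$ is a pathwise solution with path $z$.
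\end{lemma}

\begin{proof}
Each $U(t,\cdot)$ is admissible, because $\Omega$ is closed and convex. Fix a test function $\Phi$. By \eqref{eq:chord} and \eqref{eq:coercive}, the maximizers of $\Phi(X^k(t,\cdot))$ lie in a bounded interval independent of $k$ and $t$. Hence $m_\Phi^k\to m_\Phi$ uniformly, and limits of maximizers are maximizers. Suppose that all maximizers for $X$ on $[t_1,t_2]$ give regular points. Since the regular set is open, the same is true for $X^k$ when $k$ is large. Then $m_\Phi^k$ is nonincreasing on $[t_1,t_2]$, and so is its limit.
\end{proof}

\subsection{An invariance principle}

All our estimates come from the following lemma. Its hypothesis says that no test function loses its smoothness on the boundary of the region that the test functions define together.

\begin{lemma}\label{lem:invariance}
Let $\Phi_1,\dots,\Phi_K$ be test functions, let $G=\max_k\Phi_k$, and let $E\subset\R$ be compact. Assume that, for each $k$,
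\begin{equation}\label{eq:barrier}
\Phi_k(Z)=G(Z)=0\ \text{ and }\ Z_{n+2}\in E\quad\Longrightarrow\quad Z\text{ is regular for }\Phi_k .
\end{equation}
Let $U,V$ be pathwise solutions such that $U(0)-V(0)$ is bounded and $z-\zeta$ takes values in $E$. If
\[
G\big(X(t,x)-Y(t,y)\big)\le0\quad\text{for all }x,y\in\R
\]
holds at $t=0$, then it holds for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
By uniform continuity, $U(t,x)-V(s,x)$ is bounded in $(t,s,x)$. By \eqref{eq:chord} and \eqref{eq:coercive}, the differences $Z=X(t,x)-Y(s,y)$ with $G(Z)\ge0$ therefore lie in a compact set $\mathscr C$. Since regular sets are open, \eqref{eq:barrier} and compactness give $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
\left.\begin{gathered}Z\in\mathscr C,\quad\operatorname{dist}(Z_{n+2},E)\le\gamma,\\ 0\le\Phi_k(Z)\le G(Z)\le\gamma\end{gathered}\right\}\quad\Longrightarrow\quad Z\text{ is regular for }\Phi_k .
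\end{equation}
As $G$ is Lipschitz, the function
\[
g(t,s)=\sup_{x,y}G\big(X(t,x)-Y(s,y)\big)
\]
is finite and uniformly continuous. Choose $r>0$ so small that $g$ and $z(t)-\zeta(s)$ oscillate by at most $\gamma$ on every square of side $r$.

Suppose $g(t_0,t_0)\le0$, and let $t,s$ range over $[t_0,t_0+r]\cap[0,T]$. Then $g(t,s)\le\gamma$ and $\operatorname{dist}(z(t)-\zeta(s),E)\le\gamma$. Fix $s$, $y$ and $k$, and consider
\[
m(t)=\max_x\Phi_k\big(X(t,x)-Y(s,y)\big).
\]
At times when $m(t)>0$, all maximizers give regular points, by \eqref{eq:gamma}. Definition~\ref{def:pathwise}, applied to $\Phi_k(\cdot-Y(s,y))$, shows that $m$ is nonincreasing on every interval where it is positive. As $m$ is continuous, its positive part $m_+$ is nonincreasing. Taking the supremum over $y$ and $k$, we find that $g_+(t,s)$ is nonincreasing in $t$. In the same way, the test functions $\Phi_k(X(t,x)-\cdot)$ show that it is nonincreasing in $s$. Hence $g_+(t,t)\le g_+(t_0,t_0)=0$. Finitely many such steps cover $[0,T]$.
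\end{proof}

\subsection{Stability and well-posedness}

We apply Lemma~\ref{lem:invariance} under each of the two hypotheses. We shall use that, if
\begin{equation}\label{eq:delta}
\delta>\norm{U(0)-V(0)}_\infty+\norm{z-\zeta}_\infty,
\end{equation}
then, by \eqref{eq:chord},
\begin{equation}\label{eq:initial}
X(0,x)-Y(0,y)=Z'+(x-y)(\bar v,1,0),\qquad\abs{Z'}\le\delta,\quad\bar v\in\Omega .
\end{equation}

\begin{lemma}\label{lem:small}
Under \As, with $\varepsilon_0$ small enough, any two pathwise solutions satisfy \eqref{eq:stab}.
\end{lemma}

\begin{proof}
Here the constants depend only on the original system and on $a^0$. We take $\varepsilon_0$ so small that $\prod J_i$ lies in the original box. By restriction we may assume $t=T$. Let $\delta$ satisfy \eqref{eq:delta}, let $C_1\ge1$ bound all $\abs{N_i}$, and put $\beta=C_1\delta/\varepsilon^2$. We use $E=[-\delta,\delta]$ and the $2n$ test functions
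\[
\Phi_{i,\pm}(Z)=\min_{a\in J_i}\big\{\pm N_i(a)\cdot Z+h_i(a)\big\},\qquad h_i(a)=\beta\big((a-a_i^0)^2-2\varepsilon^2\big).
\]
Note that $h_i\le-\beta\varepsilon^2$ on $I_i$ and $\abs{h_i}\le2\beta\varepsilon^2$ on $J_i$. Taking $a=w_i(\bar v)$ in \eqref{eq:initial} gives $\Phi_{i,\pm}\le C_1\delta-\beta\varepsilon^2=0$ on all initial differences.

Let $G(Z)\le0$ and $Z_{n+2}\in E$. By the intermediate value theorem, each $J_j$ contains a point $a_j$ with $\abs{N_j(a_j)\cdot Z}\le2\beta\varepsilon^2$. Let $u^*=w^{-1}(a_1,\dots,a_n)$, a state of the original system, and write
\[
Z=\xi(u^*,1,0)+(D,0,Z_{n+2}).
\]
The first term is annihilated by every $N_j(a_j)$, and $\abs{Z_{n+2}}\le\beta\varepsilon^2$. Since the $l_j(a_j)$ are uniformly independent,
\begin{equation}\label{eq:Dbound}
\abs{D}\le C\beta\varepsilon^2 .
\end{equation}

Consider $\phi(a)=\pm N_i(a)\cdot Z+h_i(a)$ on $J_i$. We have $\partial_a\eta_i(a_i,u^*)=-\theta_i(a_i,u^*)$. So for small $\varepsilon_0$ we have $\abs{\partial_a\eta_i(a,u^*)}\ge1/C$ on $J_i$, and therefore
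\[
\abs{\phi'}\ge\abs{\xi}/C-C\beta\varepsilon\quad\text{on }J_i .
\]
Thus either $\phi'$ has no zero in $J_i$, or $\abs\xi\le C\beta\varepsilon$. In the second case $\abs Z\le C\beta\varepsilon$, so that $\phi''\ge2\beta-C\beta\varepsilon>0$ on $J_i$, if $\varepsilon_0$ is small. Both alternatives persist under small perturbations of $Z$, and both give a unique minimizer. So $Z$ is regular for every $\Phi_{i,\pm}$, and \eqref{eq:barrier} holds.

Lemma~\ref{lem:invariance} now gives $G(Z)\le0$ for $Z=X(t,x)-Y(t,x)$. For this vector $\xi=0$ and $D=U(t,x)-V(t,x)$. Hence $\abs{U-V}\le CC_1\delta$ by \eqref{eq:Dbound}.
\end{proof}

\begin{lemma}\label{lem:regular}
Assume \Ac. If $Z\in\K$, $Z_{n+2}>0$ and $F_i(Z)=0$, then $Z$ is regular for $F_i$.
\end{lemma}

\begin{proof}
Otherwise there are $Z^k\to Z$ such that $\phi_k=N_i\cdot Z^k$ has two minimizers $a_1^k<a_2^k$ in $J_i$. Then
\[
\phi_k(a)-F_i(Z^k)=(a-a_1^k)(a-a_2^k)R_k(a),
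\]
where $R_k(a)$ is the second divided difference of $\phi_k$ at $a_1^k,a_2^k,a$. The left side is nonnegative, so $R_k\le0$ at the midpoint of $a_1^k$ and $a_2^k$. Along a subsequence, $a_1^k\to a_1$ and $a_2^k\to a_2$. Since $\phi_k$ converges in $C^2(J_i)$, the $R_k$ then converge uniformly to a continuous function $R$. We obtain $N_i(a)\cdot Z=(a-a_1)(a-a_2)R(a)$ with $R((a_1+a_2)/2)\le0$. This contradicts \Ac.
\end{proof}

\begin{lemma}\label{lem:order}
Under \Ac, any two pathwise solutions satisfy \eqref{eq:stab}. If $U(0)=V(0)$, $z(0)=\zeta(0)$ and $z\ge\zeta$ on $[0,T]$, then
\begin{equation}\label{eq:order}
X(t,x)-Y(t,y)\in\K\quad\text{for all }t,x,y .
\end{equation}
\end{lemma}

\begin{proof}
Recall that $l_j\cdot e<0$ on $J_j$. Take $H=(Ae,0,1)$, with $A$ so large that
\[
N_j(a)\cdot(H+Z')\le0\quad\text{for all }j,\ a\in J_j\text{ and }\abs{Z'}\le1 .
\]
Let $\delta>0$ be such that \eqref{eq:initial} holds and $z-\zeta+\delta>0$ on $[0,T]$. Put $\Phi_j=F_j(\cdot+\delta H)$, and let $E$ be the range of $z-\zeta$. Lemma~\ref{lem:regular} gives \eqref{eq:barrier}. Taking $a=w_j(\bar v)$ in \eqref{eq:initial} shows that $\Phi_j\le0$ on the initial differences. By Lemma~\ref{lem:invariance},
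\begin{equation}\label{eq:shifted}
X(t,x)-Y(t,y)+\delta H\in\K\quad\text{for all }t,x,y .
\end{equation}

Any $\delta$ as in \eqref{eq:delta} is allowed. With $x=y$, \eqref{eq:shifted} then gives
\[
\min_{a\in J_j}l_j(a)\cdot\big(U(t,x)-V(t,x)\big)\le C\delta\quad\text{for all }j .
\]
Exchanging $U$ and $V$ and using \eqref{eq:extract}, we obtain \eqref{eq:stab}. Under the hypotheses of the second assertion every $\delta>0$ is allowed, and \eqref{eq:order} follows by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Lemmas~\ref{lem:small} and \ref{lem:order} give (i), and hence uniqueness. Comparing a pathwise solution on $[s,t]$ with the solution frozen at time $s$, we find
\begin{equation}\label{eq:timemod}
\norm{U(t)-U(s)}_\infty\le C\max_{s\le s'\le t}\abs{z(s')-z(s)} .
\end{equation}

Let $U^k$ be pathwise solutions with $z^k\to z$ uniformly and $U^k(0)\to U_0$ locally uniformly. They are uniformly Lipschitz in $x$, and equicontinuous in $t$ by \eqref{eq:timemod}. Every subsequence therefore has a further subsequence that converges locally uniformly to a uniformly continuous function. By Lemma~\ref{lem:closed}, the limit is a pathwise solution with data $U_0$, so by uniqueness the whole sequence converges. This proves (iii). It also proves existence. Indeed, we may take $z^k$ piecewise linear, and $U_0^k$ a piecewise linear interpolant of $U_0$ with finitely many pieces, which is admissible by \eqref{eq:chord}. Lemmas~\ref{lem:LF} and \ref{lem:consistent} then provide $U^k$.

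Assertion (ii) follows from Lemmas~\ref{lem:consistent} and \ref{lem:LF} and uniqueness. If $u_0\in BV$, we may take $U_0^k=U_0$ above, and the bound on the variation passes to the limit by Helly's theorem. For the last estimate we may assume that $U_0-V_0$ is bounded. Then $D=U(t)-V(t)$ is bounded, so its derivative $u(t)-v(t)\in BV$ tends to zero at $\pm\infty$. An integration by parts gives
\[
\norm{u(t)-v(t)}_{L^2}^2\le\norm{D}_\infty\TV(u(t)-v(t)),
\]
and (iv) follows from (i).
\end{proof}

\subsection{Cancellation and reversibility}

In this subsection and the next we assume \Ac. The first lemma is derived from monotonicity in the path, as in \cite{GGLS}.

\begin{lemma}\label{lem:cancel}
If $z(t)$ lies between $z(0)$ and $z(T)$ for all $t\in[0,T]$, then $U(T)=S(z(T)-z(0))U(0)$. In particular,
\begin{equation}\label{eq:SSS}
S(L)S(-L)S(L)=S(L)\quad\text{for }L\in\R .
\end{equation}
\end{lemma}

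\begin{proof}
By the reflection \eqref{eq:reflection}, we may assume $z(0)\le z(T)$. Let $V$ be the solution with $V(0)=U(0)$ whose path $\zeta$ runs linearly from $z(0)$ to $z(T)$. We build two solutions on $[0,2T]$. The first runs through $U$ and is then frozen. The second is frozen on $[0,T]$ and then runs through $V$. The path of the first stays above the path of the second, so \eqref{eq:order} gives $X(T,x)-Y(T,x)\in\K$. The same construction with $U$ and $V$ exchanged gives $Y(T,x)-X(T,x)\in\K$. The last two coordinates of these vectors vanish, so $U(T)=V(T)$ by \eqref{eq:extract}. Identity \eqref{eq:SSS} is the case of a path that goes from $0$ to $L$, back to $0$, and again to $L$.
\end{proof}

The next lemma shows that the range swept by the path is a window of reversibility.

\begin{lemma}\label{lem:window}
Let $W_0$ be an admissible profile and $L>0$. Define
\[
W(s)=S(s-L)S(L)W_0,\qquad 0\le s\le L .
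\]
For every continuous path $\zeta$ with values in $[0,L]$, the function $t\mapsto W(\zeta(t))$ is a pathwise solution with path $\zeta$. In particular, $W(s')=S(s'-s)W(s)$ for all $s,s'\in[0,L]$.
\end{lemma}

\begin{proof}
By \eqref{eq:timemod}, $W$ is Lipschitz in $s$. In view of Theorem~\ref{thm:wp}\,(iii) and Lemma~\ref{lem:closed}, we may assume that $\zeta$ is piecewise linear and that $\partial_xW_0$ is a step function with finitely many jumps. By Lemma~\ref{lem:LF}, $\partial_xW(L)$ is then in $BV$ and is constant near $\pm\infty$.

Start from $\partial_xW(L)$, and let $u$ be the entropy solution of Lemma~\ref{lem:LF} for a path $z$ on $[0,T]$ that runs linearly from $L$ to $0$ and then back to $L$. By \eqref{eq:SSS}, its final potential is
\[
S(L)S(-L)S(L)W_0=S(L)W_0=W(L).
\]
So $u(T)=u(0)$. Let $\nu\ge0$ be minus the left-hand side of \eqref{eq:entropy}. It is a measure with bounded support. Take $\chi\in C_c^\infty(\R)$ equal to $1$ on an interval so large that $u$ is constant on either side of it. Then, for a constant $A$,
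\[
\nu\big((0,T)\times\R\big)=\int_\R\chi\,\big(\abs{\eta_i(a,u(0))}-\abs{\eta_i(a,u(T))}\big)\,dx+A\int_0^T\dot z\,dt=0 .
\]
Thus no entropy is dissipated along the loop.

The first half of the loop runs through $W$. So $v=\partial_xW\in C([0,L];L^1_{\rm loc})$ satisfies
\[
\partial_sv+\partial_xf(v)=0,\qquad\partial_s\abs{\eta_i(a,v)}+\partial_x\big(\mu_i(a,v)\abs{\eta_i(a,v)}\big)=0
\]
on $(0,L)\times\R$, for all $i$ and $a$. Equalities survive an affine change of time of either orientation. Hence $v(\zeta(t),x)$ is an entropy solution on each linear piece of $\zeta$, and its potential is $W(\zeta(t))$. Lemma~\ref{lem:consistent} and concatenation finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
If $z$ is constant on $[0,\tau]$, then $U(\tau)=U_0$ by \eqref{eq:timemod}, and there is nothing to prove. Otherwise $L=\rho^+(\tau)-\rho^-(\tau)>0$. For $k\ge1$ and $t\in[\tau_{k+1},\tau_k]$, the value $z(t)$ lies between $z(\tau_{k+1})$ and $z(\tau_k)$. So Lemma~\ref{lem:cancel} gives
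\[
U(\tau_k)=S(\Delta_k)U(\tau_{k+1}),\qquad k\ge1 .
\]

By reflection, we may assume that $z(\tau_1)=\rho^+(\tau)$ and $z(\tau_2)=\rho^-(\tau)$. Apply Lemma~\ref{lem:window} with $W_0=U(\tau_2)$, so that $W(L)=U(\tau_1)$. On $[\tau_1,\tau]$ the path $z-\rho^-(\tau)$ stays in $[0,L]$. By uniqueness, $U(\tau)=W(z(\tau)-\rho^-(\tau))$, and therefore
\begin{equation}\label{eq:twoways}
U(\tau)=S\big(z(\tau)-\rho^+(\tau)\big)W(L)=S\big(z(\tau)-\rho^-(\tau)\big)W(0).
\end{equation}
The first equality says that $U(\tau)=S(\Delta_0)U(\tau_1)$. Consequently
\[
U(\tau)=S(\Delta_0)\cdots S(\Delta_{k-1})U(\tau_k).
\]
This composition is the solution operator of one piecewise linear path. By \eqref{eq:stab}, its Lipschitz constant in the uniform norm is bounded independently of $k$. Finally, $\norm{U(\tau_k)-U_0}_\infty\le C\abs{\Delta_k}$ by \eqref{eq:timemod}, since $\abs{\Delta_k}$ is the oscillation of $z$ on $[0,\tau_k]$.
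\end{proof}

\subsection{Spatial regularity}

Formula \eqref{eq:twoways} represents $U(\tau)$ both as the result of a forward evolution and as the result of a backward one. Each representation yields a one-sided bound.

\begin{lemma}\label{lem:onesided}
Let $U_0$ be an admissible profile and $s>0$. Then $v=\partial_xS(s)U_0$ satisfies
\begin{equation}\label{eq:onesided}
w_i(v(x'))-w_i(v(x))\le C\,\frac{x'-x}{s}\quad\text{for all $i$ and almost all }x<x' .
\end{equation}
\end{lemma}

\begin{proof}
A sequence of $\Omega$-valued functions that satisfy \eqref{eq:onesided} uniformly is bounded in $BV_{\rm loc}$. So \eqref{eq:onesided} is preserved under locally uniform convergence of the profiles. By Theorem~\ref{thm:wp}\,(iii) and \eqref{eq:timemod}, it suffices to treat $u_0\in BV$ and almost every $s$.

Let $X$ be the graph of the solution with path $z(t)=t$. It is Lipschitz. Applying \eqref{eq:order} to this solution and to the solution frozen at time $t$, we get
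\begin{equation}\label{eq:incone}
X(s,x)-X(t,y)\in\K\quad\text{for }t\le s\text{ and all }x,y .
\end{equation}
Call $(s,x)$ \emph{good} if $s>0$ and $X$ is differentiable there, with $\partial_xX=(u,1,0)$ and $\partial_tX=(-f(u),0,1)$, where $u=u(s,x)\in\Omega$. By Theorem~\ref{thm:wp}\,(ii), almost every point is good. Fix $i$.

\emph{Claim.} If $(s,x)$ is good and $a=w_i(u(s,x))$, there is $y\in\R$ such that
\begin{equation}\label{eq:touch}
N_i(b)\cdot\big(X(s,x)-X(0,y)\big)\ge\kappa s\,(b-a)^2\quad\text{for all }b\in J_i .
\end{equation}

Let us first see why the lemma follows. Let $(s,x)$ and $(s,x')$ be good, with $x<x'$, and let $a,a'$ be the corresponding values of $w_i$. Write $X(s,x')-X(s,x)=(x'-x)(\bar u,1,0)$, and put $\bar a=w_i(\bar u)$. With $y$ from the Claim, \eqref{eq:incone} provides $b\in J_i$ such that $N_i(b)\cdot(X(s,x')-X(0,y))\le0$. Subtracting \eqref{eq:touch}, we find
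\[
\kappa s\,(b-a)^2\le(x'-x)\,\theta_i(b,\bar u)\,(b-\bar a).
\]
If $\bar a>a$, this forces $b>\bar a$, and then $(b-a)^2\ge(b-\bar a)(\bar a-a)$. Hence $\bar a-a\le C(x'-x)/s$ in all cases. Applying the Claim at $x'$ instead, we get $b'\in J_i$ with
\[
\kappa s\,(b'-a')^2\le(x'-x)\,\theta_i(b',\bar u)\,(\bar a-b'),
\]
and likewise $a'-\bar a\le C(x'-x)/s$. The sum of the two bounds is \eqref{eq:onesided}.

\emph{Proof of the Claim.} For $0\le t\le s$, put
\[
g(t)=\max_yF_i\big(X(s,x)-X(t,y)\big).
\]
By \eqref{eq:incone}, $g\le0$. We show that $g(0)=0$.

Let $\lambda=\mu_i(a,u)$ and $Z^*=(-f(u),0,1)+\lambda(u,1,0)$. By \eqref{eq:temple},
\[
N_j(b)\cdot Z^*=\big(\lambda-\mu_j(b,u)\big)\eta_j(b,u).
\]
This vanishes at $b=w_j(u)$, and for $j=i$ the zero is double. So $Z^*\in\K$, and \Ac\ gives $F_i(Z^*)=0$. For $y=x-\lambda(s-t)$ we have $X(s,x)-X(t,y)=(s-t)Z^*+o(s-t)$. Hence
\begin{equation}\label{eq:littleo}
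g(t)=o(s-t)\quad\text{as }t\uparrow s .
\end{equation}

Next let $t<s$ and $Z=(X(s,x)-X(t,y))/(s-t)$, and suppose that $F_i(Z)\ge-1$. By \eqref{eq:chord}, \eqref{eq:coercive} and \eqref{eq:incone}, $Z$ lies in a fixed compact subset of $\K\cap\{Z_{n+2}=1\}$. By Lemma~\ref{lem:regular} and compactness, there is $\gamma\in(0,1)$ such that the points of this subset with $F_i\ge-\gamma$ are regular. Since $F_i$ is positively homogeneous, all maximizers in the definition of $g(t)$ give regular points whenever $g(t)\ge-\gamma(s-t)$. By Definition~\ref{def:pathwise}, applied to $F_i(X(s,x)-\cdot)$, the function $g$ is nonincreasing on every compact subinterval of $[0,s)$ on which this inequality holds.

By \eqref{eq:littleo}, $g(t_1)>-\gamma(s-t_1)$ for all $t_1<s$ close to $s$. Let $t_0\in[0,t_1]$ be minimal such that $g(t)\ge-\gamma(s-t)$ on $[t_0,t_1]$. Then $g(t_0)\ge g(t_1)>-\gamma(s-t_0)$, which by continuity forces $t_0=0$. Thus $g(0)\ge g(t_1)$, and letting $t_1\uparrow s$ gives $g(0)=0$.

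So there is $y$ such that $Z=X(s,x)-X(0,y)$ satisfies $F_i(Z)=0$. By Lemma~\ref{lem:regular}, $Z$ is regular. Let $b_0$ be its minimizer. The function $x'\mapsto F_i(X(s,x')-X(0,y))$ is nonpositive and vanishes at $x$. Its derivative at $x$, which is $\eta_i(b_0,u)$, is therefore zero. Hence $b_0=a$, an interior point of $J_i$. Thus $N_i\cdot Z$ has a double zero at $a$, and \Ac\ gives \eqref{eq:touch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oleinik}]
Take $\tau=t$. If $\rho^+(t)=\rho^-(t)$, both bounds are infinite. Otherwise we may assume, after a reflection, that \eqref{eq:twoways} holds; the reflection exchanges the two bounds. Lemma~\ref{lem:onesided}, applied to the second expression in \eqref{eq:twoways}, gives the upper bound. By \eqref{eq:reflection}, the same lemma shows that $v=\partial_xS(-s)U_0$ satisfies $w_i(v(x'))-w_i(v(x))\ge-C(x'-x)/s$ for almost all $x<x'$. Applied to the first expression in \eqref{eq:twoways}, this gives the lower bound.
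\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:brownian}]
The rate follows from \eqref{eq:stab} and L\'evy's modulus of continuity. By Theorem~\ref{thm:oleinik}, $u(t,\cdot)$ is Lipschitz unless $z(t)=\rho^+(t)$ or $z(t)=\rho^-(t)$. The processes $\rho^+-z$ and $z-\rho^-$ are reflected Brownian motions, so their zero sets are closed and almost surely have Hausdorff dimension $1/2$. See \cite{MP} for these facts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
One of the two bounds in Theorem~\ref{thm:oleinik} has modulus at most $B=2C/(\rho^+(t)-\rho^-(t))$. Applied to the paths $z^k$, this observation shows that $u^k(t)$ is bounded in $BV_{\rm loc}$ for large $k$. So the weak convergence given by Theorem~\ref{thm:wp}\,(iii) is strong. In the periodic case, uniqueness gives $U(t,x+\ell)=U(t,x)+\ell\bar u$. Thus $u(t)$ has period $\ell$ and mean $\bar u$. The one-sided bound then shows that each $w_i(u(t))$ has oscillation at most $B\ell$.
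\end{proof}

\subsection{The examples}

In both examples the curves $N_i$ are arcs of a single polynomial curve. Put $\sigma_i=(-1)^{n-i}$.

\begin{lemma}\label{lem:poly}
Assume \Af, with disjoint intervals $J_1<\dots<J_n$. Let $Z\mapsto P_Z$ be a linear isomorphism of $\R^{n+2}$ onto the polynomials of degree at most $n+1$, such that
\begin{itemize}
\item[(i)] $N_i(a)\cdot Z=\sigma_iP_Z(a)$ for all $i$ and $a\in J_i$;
\item[(ii)] $Z_{n+2}>0$ whenever $P_Z=\prod_{m=0}^n(a-r_m)$ with all $r_m\in J_1\cup\dots\cup J_n$.
\end{itemize}
Then \Ac\ holds.
\end{lemma}

\begin{proof}
Let $Z,i,a_1,a_2,R$ be as in \Ac. Then $P_Z=(a-a_1)(a-a_2)Q$, where $Q$ is a polynomial of degree at most $n-1$ and $R=\sigma_iQ$ on $J_i$. For $j\ne i$ there is $b_j\in J_j$ with $\sigma_jP_Z(b_j)\le0$, because $Z\in\K$. As $(b_j-a_1)(b_j-a_2)>0$, we get $\sigma_jQ(b_j)\le0$. Let $b_i\in J_i$ be arbitrary. Lagrange interpolation of $Q$ at $b_1<\dots<b_n$ gives
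\[
P_Z=\sum_{j=1}^n\gamma_j\,(a-a_1)(a-a_2)\prod_{m\ne j}(a-b_m),\qquad\gamma_j=\frac{\sigma_jQ(b_j)}{\prod_{m\ne j}\abs{b_j-b_m}} .
\]
By (ii) and compactness, $Z_{n+2}=\sum_j\gamma_j\omega_j$ with $0<\omega_j\le C$. Since $\gamma_j\le0$ for $j\ne i$, we have $0<Z_{n+2}\le\gamma_i\omega_i$. The intervals $J_j$ are separated, so $Z_{n+2}\le CR(b_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Write $Z=(Z_1,\dots,Z_n,\xi,r)$. In each case we specify $P_Z$ and define $N_i$ by Lemma~\ref{lem:poly}\,(i), on disjoint intervals $J_i$ slightly larger than the $I_i$. For $a\in J_i$ the product $\prod_{j\ne i}(a-w_j)$ has sign $\sigma_i$. So \eqref{eq:temple} holds provided that
\begin{equation}\label{eq:check}
P_{(u,1,0)}(a)=-\vartheta(a,u)\prod_j(a-w_j(u)),\qquad P_{(f(u),0,-1)}(a)=\mu(a,u)P_{(u,1,0)}(a),
\end{equation}
with continuous functions $\vartheta>0$ and $\mu$.

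For the Leroux system, take $P_Z=ra^3-\xi a^2+Z_1a+Z_2$. Then \eqref{eq:check} holds with $\vartheta=1$ and $\mu=a+u_1$. Condition (ii) of Lemma~\ref{lem:poly} is clear.

For \eqref{eq:langmuir}, let $\Gamma=1+\sum_jc_j$, so that $u_j=c_j(1+k_j/\Gamma)$ and $f(u)=c$. The map $c\mapsto u$ is a diffeomorphism of the positive orthant. Indeed, $\Gamma$ is recovered as the unique positive root of $1/\Gamma+\sum_ju_j/(\Gamma+k_j)=1$, and this root is simple. Following \cite{RAA}, we obtain the Riemann invariants as the zeros of
\[
Q_c(a)=\prod_j(a+k_j)\,\Big(1+a\sum_j\frac{c_j}{a+k_j}\Big).
\]
The map $c\mapsto Q_c$ is an affine bijection of $\R^n$ onto the polynomials of degree at most $n$ that take the value $\prod_jk_j$ at $0$. Moreover, $c_j>0$ if and only if $Q_c(-k_j)$ has sign $(-1)^j$. Hence $c$ lies in the positive orthant exactly when $Q_c$ has one zero in each interval $(-k_j,-k_{j-1})$, where $k_0=0$. The ordered zeros $w_1<\dots<w_n<0$ thus define a diffeomorphism of the orthant onto the product of these intervals. Every compact set is mapped into a compact box $I_1\times\dots\times I_n$ inside this product, and we choose the $J_i$ disjoint and contained in $(-\infty,0)$. The leading coefficient of $Q_c$ is $\Gamma$, so $Q_c=\Gamma\prod_j(a-w_j)$.

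Now define
\[
P_Z(a)=\prod_j(a+k_j)\,\Big((a-1)\xi+r-a\sum_j\frac{Z_j}{a+k_j}\Big).
\]
The coefficient of $a^{n+1}$ is $\xi$, we have $P_Z(0)=(r-\xi)\prod_jk_j$, and $P_Z(-k_j)$ is a nonzero multiple of $Z_j$. So $Z\mapsto P_Z$ is an isomorphism. Using
\[
\sum_j\frac{k_jc_j}{a+k_j}=\Gamma-1-a\sum_j\frac{c_j}{a+k_j},
\]
we compute
\[
P_{(u,1,0)}=-\Big(1-\frac a\Gamma\Big)Q_c,\qquad P_{(c,0,-1)}=-Q_c .
\]
This is \eqref{eq:check} with $\vartheta=\Gamma-a>0$ and $\mu=\Gamma/(\Gamma-a)$. Finally, suppose that $P_Z$ is monic of degree $n+1$ and that all its zeros are negative. Then $\xi=1$ and $P_Z(0)>0$, so that $r=1+P_Z(0)/\prod_jk_j>0$. Lemma~\ref{lem:poly} applies, and the proof is complete.
\end{proof}

\end{document}
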